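\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\alt{\operatorname{alt}}
\def\dalt{\operatorname{dalt}}
\def\lk{\operatorname{lk}}
\def\nul{\operatorname{null}}

\begin{document}

\title{Turaev genus and Conway decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Turaev genus of links built by gluing pieces of Turaev genus zero or one along Conway spheres, under explicit conditions on the pieces and the gluing maps. In particular, if the fibers of adjacent Montesinos pieces of an arborescent link are at distance at least three in the Farey graph, then its Turaev genus, alternating genus, and dealternating number all equal the number of non-alternating pieces. The lower bound comes from spanning surfaces and uses neither adequacy nor link homology.
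\end{abstract}

\maketitle

\section{Introduction}

In his proof that reduced alternating diagrams minimize crossing number, Turaev \cite{Tur} attached a closed surface to every link diagram $D$. Its genus is denoted $g_T(D)$, and the least value of $g_T(D)$ among the diagrams of a link $L$ is the \emph{Turaev genus} $g_T(L)$. The genus of an individual diagram is well understood. Armond and Lowrance \cite{AL} show that it depends only on how the maximal alternating regions of the diagram are joined, and both they and Kim \cite{Kim} classify the diagrams of genus one and two. The Turaev genus of a link is much harder to find, since one must rule out every other diagram. Armond and Lowrance single out the search for a new method of computing it as an open problem.

The standard lower bounds come from the widths of Khovanov and knot Floer homology \cite{CKS,Low1} and from differences of concordance invariants \cite{DL}. Abe \cite{Abe} uses Khovanov homology to prove that adequate diagrams minimize Turaev genus. These bounds can fail to detect even a non-alternating Montesinos knot, because they all vanish on quasi-alternating knots. Jung, Kang, and Kim \cite{JKK} overcome this for connected sums of certain pretzel knots by using the $\mathfrak{sl}_n$ concordance invariants.

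In this paper we show that, for a large class of links, the Turaev genus counts the non-alternating pieces of a decomposition along Conway spheres. We also compute two related invariants. The \emph{alternating genus} $g_{\alt}(L)$ is the least genus of a Heegaard surface of $S^3$ on which $L$ has an alternating diagram whose faces are disks. The \emph{dealternating number} $\dalt(L)$ is the least number of crossing changes that make some diagram of $L$ an alternating diagram. See \cite{Low2} for both.

Let $M(r_1,\dots,r_d)$ be the Montesinos link obtained as the numerator closure of the sum of the rational tangles of slopes $r_1,\dots,r_d\in\mathbb{Q}$. We always assume that $d\geq 3$ and that no $r_i$ is an integer. By work of Lickorish and Thistlethwaite \cite{LT} (see also \cite{CO}), this link is non-alternating if and only if
\begin{equation}
\label{eq:bad}
\sum_{i=1}^d\lfloor r_i\rfloor<0<\sum_{i=1}^d\lceil r_i\rceil .
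\end{equation}
A \emph{Montesinos piece} is what remains after removing the balls containing some of the $d$ tangles. The slope $\infty$ on a boundary sphere of the piece is its \emph{fiber}. Gluing Montesinos pieces in the pattern of a tree produces an arborescent link \cite{BS}. All gluings in this paper respect the orientations of the pieces.

Call a gluing \emph{wide} if the two fibers are at distance at least three in the Farey graph. Equivalently, one fiber has slope $p/q$ in the coordinates of the other piece, with $q>1$ and $p\not\equiv\pm1 \pmod q$. If all gluings are wide, then each piece determines a Montesinos link: fill each boundary sphere with the rational tangle whose slope is the fiber of the neighboring piece. The piece is called \emph{non-alternating} if this link satisfies \eqref{eq:bad}.

\begin{theorem}
\label{thm:arb}
Let $L$ be an arborescent link obtained from Montesinos pieces by wide gluings, and let $n$ be the number of non-alternating pieces. Then
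$$g_{\alt}(L)=g_T(L)=\dalt(L)=n.$$
\end{theorem}

The standard diagram of a piece with $\sum\lfloor r_i\rfloor=-1$ or $\sum\lceil r_i\rceil=1$ is not adequate, and every non-alternating piece with $d=3$ is of this kind. Such pieces lie outside the scope of Abe's theorem. Example \ref{ex:sharp} shows that distance three cannot be replaced by distance two.

The pieces need not be Montesinos. A \emph{template} $(D,X)$ is a connected link diagram $D$ with a set $X$ of marked crossings. Its \emph{piece} is obtained by removing a small ball around each marked crossing. On the sphere around $x\in X$, the slopes of the two resolutions of $x$ cut the circle of slopes into two open arcs. Let $U_x$ be the arc containing the slope of the crossing itself. The rational tangles with slopes in $U_x$ are those with an alternating diagram that extends the crossing. Given rational slopes $\beta=(\beta_x)_{x\in X}$ with $\beta_x\in U_x$, let $L(\beta)$ be the link obtained by filling the piece with the corresponding rational tangles.

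A \emph{wide sum} of templates is a link obtained by gluing their pieces in the pattern of a tree, subject to two conditions. First, each sphere is incompressible in the complement of the link in both adjacent pieces. Second, whenever the spheres around $x$ and $y$ are glued, $U_x\cup U_y$ is the whole circle of slopes.

\begin{theorem}
\label{thm:templates}
Let $L$ be a wide sum of templates, each of which is of one of the following types.
\begin{enumerate}
\item The diagram $D$ is alternating.
\item The diagram $D$ has $g_T(D)=1$, and every $L(\beta)$ is non-alternating with nonzero determinant.
\end{enumerate}
Then $g_{\alt}(L)$ and $g_T(L)$ both equal the number of templates of the second type.
\end{theorem}

Our lower bound is Ito's spanning surface defect \cite{Ito}, which grew out of the characterizations of alternating links by Greene \cite{Gre} and Howie \cite{How}. Knihs, Patel, Sabloff, and Rugg \cite{KPSR} split the defect into two halves, as we do below, and study it under connected sum. The new ingredient here is an additivity theorem for Conway spheres (Theorem \ref{thm:additive}). A spanning surface can meet such a sphere in arcs of any slope and in any number of circles. We measure the cost of changing the slope by an angle, and we show that for a wide sum the unknown angles and circles cancel from the final count. The description of surfaces by saddles and paths in the Farey graph is due to Hatcher and Thurston \cite{HT} and Hatcher and Oertel \cite{HO}.

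These results fall short of an algorithm for the Turaev genus of an arbitrary link. They also leave open the Turaev genus of arborescent links with gluings that are not wide.

Section \ref{sec:defect} reviews the Turaev genus and the defect, and bounds the defect of a Montesinos link. Section \ref{sec:sphere} studies surfaces near a Conway sphere. Section \ref{sec:additive} proves the additivity theorem, and Section \ref{sec:proofs} deduces Theorems \ref{thm:arb} and \ref{thm:templates}.

\section{The Turaev surface and spanning surfaces}
\label{sec:defect}

Suppose that a diagram $D$ has $c(D)$ crossings and $k(D)$ split components, and that its all-$A$ and all-$B$ states have $s_A(D)$ and $s_B(D)$ circles. Then
\begin{equation}
\label{eq:genus}
2g_T(D)=2k(D)+c(D)-s_A(D)-s_B(D).
\end{equation}
When $D$ is connected, its Turaev surface is a Heegaard surface on which $D$ is alternating with disk faces, so $g_{\alt}(L)\leq g_T(D)$. Abe and Kishimoto \cite{AK} prove that $g_T(L)\leq\dalt(L)$.

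A \emph{spanning surface} for $L$ is a compact surface $F\subset S^3$ with boundary $L$ and no closed components. It may be disconnected or non-orientable. Let $s(F)$ be the sum of the framings that $F$ induces on the components of $L$. Let $\sigma(F)$ and $\nul(F)$ be the signature and nullity of the Gordon--Litherland form on $H_1(F)$. If $Y$ is the double cover of $S^3$ branched along $L$, then
\begin{equation}
\label{eq:GL}
\sigma(F)-\tfrac12 s(F)=\xi(L)\qquad\text{and}\qquad \nul(F)+b_0(F)-1=b_1(Y),
\end{equation}
where $\xi(L)$ depends only on $L$. For connected $F$ these are results of Gordon and Litherland \cite{GL}. The general case follows because a tube joining two components of $F$ adds one null vector to the form.

Define
$$a^{\pm}(F)=-\chi(F)\mp\tfrac12 s(F),$$
and let $a^\pm(L)$ be the minimum of $a^\pm(F)$ over all spanning surfaces. The \emph{defect} of $L$ is
$$\delta(L)=1+\tfrac12\big(a^+(L)+a^-(L)\big).$$
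For knots this is the invariant of \cite{Ito}. By \eqref{eq:GL} the minima exist, and
\begin{equation}
\label{eq:defect}
2\delta(L)=\min_F\big(1-\chi(F)-\sigma(F)\big)+\min_F\big(1-\chi(F)+\sigma(F)\big).
\end{equation}

The all-$A$ and all-$B$ state surfaces of $D$ consist of a disk for each state circle and a half-twisted band for each crossing. Write $F^+$ for the one with right-handed bands and $F^-$ for the other. Each band contributes half a turn along each of its two edges, so $s(F^+)-s(F^-)=2c(D)$. Also $\chi(F^+)+\chi(F^-)=s_A(D)+s_B(D)-2c(D)$. Hence
\begin{equation}
\label{eq:states}
a^+(F^+)+a^-(F^-)=2g_T(D)-2k(D).
\end{equation}

\begin{proposition}[Ito]
\label{prop:ito}
We have $\delta(L)\leq g_T(L)$ and $\delta(L)\leq g_{\alt}(L)$.
\end{proposition}
\begin{proof}
The first inequality follows from \eqref{eq:states}. For the second, take an alternating diagram with $c$ crossings and disk faces on a surface of genus $g$. It has a checkerboard coloring \cite{Ito}. The Euler characteristics of its two checkerboard surfaces add up to $2-2g-c$, and their values of $s$ differ by $2c$. Thus $a^+(L)+a^-(L)\leq 2g-2$.
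\end{proof}

Greene \cite[Theorem 1.1]{Gre} proves that a non-split link in $S^3$ is alternating if it bounds a connected positive definite surface and a connected negative definite surface.

\begin{proposition}
\label{prop:greene}
If $\det L\neq 0$, then $\delta(L)\geq 0$. If in addition $L$ is non-alternating, then $\delta(L)\geq 1$.
\end{proposition}
\begin{proof}
The link is non-split and $b_1(Y)=0$. By \eqref{eq:GL}, every spanning surface is connected and has a nondegenerate form. Therefore $1-\chi(F)\mp\sigma(F)=b_1(F)\mp\sigma(F)$ is a non-negative even integer, which vanishes only if $F$ is $\pm$-definite. Now apply \eqref{eq:defect} and Greene's theorem.
\end{proof}

Montesinos links of determinant zero may bound disconnected surfaces, so they need a separate argument.

\begin{proposition}
\label{prop:montesinos}
Every link $L=M(r_1,\dots,r_d)$ is non-split. If it satisfies \eqref{eq:bad}, then $\delta(L)\geq 1$.
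\end{proposition}
\begin{proof}
The manifold $Y$ is Seifert fibered over $S^2$ with $d\geq3$ singular fibers. It is irreducible and is not $S^1\times S^2$, so $L$ is non-split. By Proposition \ref{prop:greene}, we may assume that $\det L=0$. Then $b_1(Y)=1$, and $Y$ is the mapping torus of a periodic homeomorphism of a closed surface of positive genus.

For a unit complex number $\omega$, let $\mathbb{C}_\omega$ be the local system on $Y$ whose holonomy is $\omega$ around the base circle. Taking $\omega$ to be an eigenvalue of the monodromy on first homology gives
\begin{equation}
\label{eq:twisted}
H_1(Y;\mathbb{C}_\omega)\neq0 .
\end{equation}
Here $\omega\neq1$, because $b_1(Y)=1$.

By \eqref{eq:defect}, it suffices to show that $1-\chi(F)-|\sigma(F)|\geq1$ for every spanning surface $F$. If $F$ is connected, this holds because $\nul(F)=1$. Otherwise \eqref{eq:GL} shows that $F$ has two components $F_1$ and $F_2$ and a nondegenerate form. In that case $1-\chi(F)-|\sigma(F)|=b_1(F)-|\sigma(F)|-1$, and the claim holds unless the form is definite. Suppose that it is definite.

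Push $F$ into the four-ball and let $Z$ be the double branched cover. As in \cite{GL}, $Z$ is the union of two four-balls glued along a neighborhood of $F$. Thus $\pi_1(Z)\cong\mathbb{Z}$, and $\pi_1(Y)$ surjects onto it, so $\mathbb{C}_\omega$ extends over $Z$. The Mayer--Vietoris sequence gives $H_1(Z;\mathbb{C}_\omega)=0$ and $H_2(Z;\mathbb{C}_\omega)\cong H_1(F;\mathbb{C})$. A cycle in $F$ corresponds to the union of its cones in the two balls.

The infinite cyclic cover of $Z$ is a chain of four-balls glued alternately along $F_1$ and $F_2$. The surface associated to a cycle $u\subset F_1$ meets exactly two translates of the surface associated to a cycle $v\subset F_2$. These translates are consecutive, and each contributes $\lk(u,v)$. Hence the twisted intersection form of $Z$ has matrix
$$G_\omega=\begin{pmatrix}G_1&(1+\omega)\Lambda\\ (1+\bar\omega)\Lambda^T&G_2\end{pmatrix},$$
where $G_i$ is the form of $F_i$ and $\Lambda$ is the matrix of linking numbers. Setting $\omega=1$ gives the form of $F$. Since that form is definite and $|1+\omega|\leq2$, the Hermitian matrix $G_\omega$ is definite too. The exact sequence of $(Z,Y)$ now gives $H_1(Y;\mathbb{C}_\omega)=0$, contradicting \eqref{eq:twisted}.
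\end{proof}

\section{Surfaces near a Conway sphere}
\label{sec:sphere}

A Conway sphere $S$ meets the link transversely in four points. Identify $S$ with the quotient of a flat torus by $-1$, so that the four points are cone points of angle $\pi$. Each rational slope gives two disjoint straight arcs joining the points in pairs. Two slopes are neighbors in the Farey graph when their arcs have disjoint interiors. We scale the angular metric on the circle of slopes so that this circle has length $2$.

Let $R$ be a submanifold of $S^3$ bounded by $m$ Conway spheres, each with a flat structure. A compact surface $E\subset R$ is \emph{standard} if its boundary consists of $L\cap R$ and, on each boundary sphere, the two arcs of some rational slope together with $k\geq0$ circles parallel to them. Closed components are allowed. We write $\varepsilon\in\{0,1\}$ for the parity of $k$.

Fix a trivialization of the circle of normal directions along $L$. At each cone point, we require it to agree with the flat measure of angles, with the cone angle $\pi$ counting as one full turn. Let $t(E)\in\mathbb{R}$ be the total number of right-handed turns that $E$ makes about $L\cap R$, and define
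$$a^\pm(E)=-\chi(E)+m\mp\tfrac12t(E).$$
Gluing two standard surfaces along a sphere identifies two arcs and some circles, so $a^\pm$ is additive under gluing. When $R=S^3$, the numbers $t(E)$ and $s(E)$ differ by a constant. The new functions $a^+$ and $a^-$ then differ from those of Section \ref{sec:defect} by opposite constants. This does not affect $\delta(L)$, equation \eqref{eq:states}, or any comparison of two surfaces, so we use the same notation.

Consider a collar $S\times[0,1]$ containing four vertical strands, with the product trivialization. Call $S\times\{0\}$ its inner boundary and $S\times\{1\}$ its outer boundary. The arcs of two Farey neighbors $\alpha$ and $\beta$ cut $S$ into two parallelograms. A \emph{saddle} from $\alpha$ to $\beta$ is the union of the $\alpha$-arcs times $[0,\frac12]$, one of the parallelograms at level $\frac12$, and the $\beta$-arcs times $[\frac12,1]$. Once the circle of slopes is oriented, let $\angle(\alpha,\beta)\in[0,2)$ be the length of the positively directed arc from $\alpha$ to $\beta$.

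\begin{lemma}
\label{lem:collar}
The circle of slopes has an orientation for which the following statements hold. This orientation is reversed when the inner and outer boundaries are exchanged.
\begin{enumerate}
\item A saddle from $\alpha$ to $\beta$ has $a^+=\angle(\alpha,\beta)$ and $a^-=\angle(\beta,\alpha)$.
\item For any rational slopes $\alpha$ and $\beta$, there are standard surfaces $C^\pm(\alpha,\beta)$ in the collar, with inner slope $\alpha$ and outer slope $\beta$, such that
$$a^+(C^+(\alpha,\beta))=\angle(\alpha,\beta)\quad\text{and}\quad a^-(C^-(\alpha,\beta))=\angle(\beta,\alpha).$$
They have no boundary circles, and each of their components meets the strands.
\item For any $\beta$ and $k$, there is a standard surface $Q(\beta,k)$ in the collar with slope $\beta$ at both ends, no inner circles, $k$ outer circles, and $a^\pm=\varepsilon$. Each of its components that misses the strands is an annulus.
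\end{enumerate}
\end{lemma}
\begin{proof}
(1) Orient the circle temporarily in either way, and let $\theta=\angle(\alpha,\beta)$. At each corner of the parallelogram, the saddle rotates about the strand through the interior angle at that corner. At two corners this is $\theta/2$ of a turn in one direction. At the other two it is $1-\theta/2$ of a turn in the opposite direction. Thus $t=\pm(2-2\theta)$, where the sign depends only on the orientation. Choose the orientation that makes the sign positive. A saddle has $\chi=1$ and $m=2$, so $a^+=\theta$ and $a^-=2-\theta$. The same surface is a saddle from $\beta$ to $\alpha$ when the collar is read backwards, so exchanging the boundaries reverses the orientation.

(2) There is a path from $\alpha$ to $\beta$ in the Farey graph that moves monotonically around the circle in either prescribed direction. To see this, change coordinates so that $\alpha=\infty$, move to $\lfloor\beta\rfloor$, and follow the successive lower approximations to $\beta$ in the Stern--Brocot tree. Upper approximations give the other direction. Stack saddles along these paths and apply (1). If $\alpha=\beta$, use the product surface.

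(3) Start with the arcs of slope $\beta$ times $[0,1]$, and join adjacent outer circles in pairs by annuli. These surfaces contribute nothing to $a^\pm$. If $k$ is odd, leave unpaired a circle next to one of the arcs, and join it to that arc by a band. This lowers $\chi$ by one. Straightening the resulting arc requires equal and opposite rotations at its two endpoints, by the reflection that exchanges them. Hence $t=0$.
\end{proof}

Let $K(\beta)$ be the pair of disjoint disks that carry the strands of the rational tangle of slope $\beta$ to the straight arcs on its boundary sphere. This standard surface has $\chi=2$ and $m=1$, so
\begin{equation}
\label{eq:core}
a^+(K(\beta))+a^-(K(\beta))=-2.
\end{equation}

Now let $x$ be a marked crossing of a template, with slope $\gamma_x$. Orient its circle of slopes by Lemma \ref{lem:collar}, regarding the crossing ball as the inner side. Then $U_x$ has an initial and a terminal endpoint. For $\beta\in U_x$, let $[\beta]_x$ be the angle from the initial endpoint to $\beta$.

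Each of the two half-twisted bands at $x$ is $K(\gamma_x)$ followed by one saddle to an endpoint of $U_x$. The right-handed band has the larger value of $t$, as one sees in the square flat structure. Its saddle therefore has the smaller angle. Since the cyclic order of slopes does not depend on the flat structure, we conclude that
\begin{equation}
\label{eq:ends}
\text{$F^+$ has the terminal slope of $U_x$, and $F^-$ has the initial slope.}
\end{equation}

\section{Additivity along Conway spheres}
\label{sec:additive}

Call a template $(D,X)$ \emph{tight} if every link $L(\beta)$ is non-split and satisfies $\delta(L(\beta))\geq g_T(D)$. In this section we prove the following result.

\begin{theorem}
\label{thm:additive}
If $L$ is a wide sum of tight templates $(D_v,X_v)$, then
$$\delta(L)=g_{\alt}(L)=g_T(L)=\sum_v g_T(D_v).$$
\end{theorem}

We begin with an estimate for the part of a surface that lies in one piece.

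\begin{lemma}
\label{lem:piece}
Let $P$ be the piece of a tight template $(D,X)$, with any choice of flat structures and trivialization. There are real numbers $c^+$ and $c^-$ with
$$c^++c^-=2g_T(D)-2+2|X|$$
that have the following property. If $E\subset P$ is a standard surface with no sphere components, and its slope $\beta_x$ lies in $U_x$ for every $x\in X$, then
$$a^\pm(E)\geq c^\pm\mp\sum_{x\in X}[\beta_x]_x+\sum_{x\in X}\varepsilon_x .$$
\end{lemma}
\begin{proof}
Let $E^\pm=F^\pm\cap P$, where $F^\pm$ are the state surfaces of $D$. Let $|U_x|$ be the length of $U_x$, and set
$$c^+=a^+(E^+)+\sum_x|U_x|\qquad\text{and}\qquad c^-=a^-(E^-).$$
We extend $E^\pm$ to a spanning surface $F^\pm(\beta)$ of $L(\beta)$. In the ball at $x$, use $K(\beta_x)$ followed by the collar $C^\pm$ from $\beta_x$ to the boundary slope of $E^\pm$. By \eqref{eq:ends} and Lemma \ref{lem:collar},
\begin{equation}
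\label{eq:model}
a^\pm(F^\pm(\beta))=c^\pm\mp\sum_x[\beta_x]_x+\sum_x a^\pm(K(\beta_x)).
\end{equation}
Adding the two equations and using \eqref{eq:core} gives
$$a^+(F^+(\beta))+a^-(F^-(\beta))=c^++c^--2|X|,$$
which is independent of $\beta$. When each $\beta_x$ is the slope of the crossing, the left side equals $2g_T(D)-2$ by \eqref{eq:states}. This proves the formula for $c^++c^-$. Since the template is tight, it also shows that $F^\pm(\beta)$ minimizes $a^\pm$ among the spanning surfaces of $L(\beta)$.

Now let $E$ be as in the statement, with $k_x$ circles on the sphere at $x$. Close it up in $L(\beta)$ by adding $K(\beta_x)$ and $k_x$ parallel disks that separate the two strands of the rational tangle. Call these disks \emph{caps}. The resulting surface $\widehat E$ satisfies
\begin{equation}
\label{eq:capped}
a^\pm(\widehat E)=a^\pm(E)+\sum_xa^\pm(K(\beta_x))-\sum_xk_x .
\end{equation}

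Suppose that $\widehat E$ has $j$ sphere components. Each contains a cap, because $E$ has no sphere components. Since $L(\beta)$ is non-split, it lies on one side of each such sphere. An arc joining the two strands in the ball at $x$ crosses every cap there once, so each sphere contains an even number of the caps at $x$. It follows that $2j\leq\sum_x(k_x-\varepsilon_x)$.

Deleting all closed components of $\widehat E$ leaves a spanning surface and raises $a^\pm$ by at most $2j$. Therefore
$$a^\pm(\widehat E)+\sum_x(k_x-\varepsilon_x)\geq a^\pm(F^\pm(\beta)).$$
Substituting \eqref{eq:model} and \eqref{eq:capped} completes the proof.
\end{proof}

\begin{proposition}
\label{prop:lower}
If $L$ is a wide sum of tight templates $(D_v,X_v)$, then $\delta(L)\geq\sum_vg_T(D_v)$.
\end{proposition}
\begin{proof}
Fix a flat structure on each gluing sphere and a trivialization along $L$. Let $P_v$ be the pieces, and let $c_v^\pm$ be the constants from Lemma \ref{lem:piece}.

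Consider the sphere $S$ along which the marked crossings $x$ and $y$ are glued. The orientations that $x$ and $y$ give to its circle of slopes are opposite. Use the orientation of $x$ to identify the circle with $\mathbb{R}/2\mathbb{Z}$ so that $U_x=(0,u)$. Because the two arcs cover the circle, the complement of $U_y$ is an interval $[\lambda,\mu]$ with $0<\lambda<\mu<u$. The initial endpoint of $U_y$ is $\lambda$ and its terminal endpoint is $\mu$. The intersection $U_x\cap U_y$ has two components, $V^-=(0,\lambda)$ and $V^+=(\mu,u)$, and
\begin{equation}
\label{eq:overlap}
[\rho]_x+[\rho]_y=\begin{cases}\lambda&\text{if }\rho\in V^-,\\ \lambda+2&\text{if }\rho\in V^+.\end{cases}
\end{equation}
The component $V^-$ is the one that abuts both initial endpoints. Thus $V^\pm$ and the length $\lambda=\lambda_S$ of $V^-$ do not change when $x$ and $y$ are exchanged.

Let $F$ be any spanning surface for $L$, transverse to the gluing spheres. It meets each sphere in two arcs and some circles. If a circle bounds a disk in the complement of the arcs, compress $F$ along an innermost such disk and discard any closed component that results. This does not increase $a^+$ or $a^-$. After repeating this step and applying an isotopy, we may assume that each $F\cap P_v$ is standard. Because the spheres are incompressible, no component of $F\cap P_v$ is a disk bounded by one of the circles.

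We first bound $a^+(F)$. Suppose that $F\cap S$ has slope $\beta$ and $k$ circles. The slope lies in $U_x$ or $U_y$, and by symmetry we may assume that it lies in $U_x$. Choose a rational slope $\rho\in V^+$ with $\rho\geq\beta$. Leave the surface on the $x$ side unchanged. On the $y$ side, attach a collar to the piece and extend the surface across it. Reading from the inside out, the extension is $C^+(\rho,\beta)$ followed by $Q(\beta,k)$. In the orientation of $y$, the angle from $\rho$ to $\beta$ is $\rho-\beta$. So the extension adds $\rho-\beta+\varepsilon$ to $a^+$, and the new boundary has slope $\rho\in U_y$ and no circles.

Do this at every gluing sphere, and call the resulting surfaces $E_v$. A closed component of $E_v$ is made of annuli and of components of $F\cap P_v$ that are not disks, so it is not a sphere. Hence Lemma \ref{lem:piece} applies to every $E_v$. Add the resulting inequalities and subtract the contributions of the collars. By \eqref{eq:overlap}, the terms belonging to $S$ add up to
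$$\big(-\beta+\varepsilon\big)-[\rho]_y-\big(\rho-\beta+\varepsilon\big)=-[\rho]_x-[\rho]_y=-\lambda_S-2 .$$
Therefore
\begin{equation}
\label{eq:plus}
a^+(F)\geq\sum_vc_v^+-\sum_S(\lambda_S+2).
\end{equation}

To bound $a^-(F)$, choose instead $\rho\in V^-$ with $\rho\leq\beta$, and use $C^-(\rho,\beta)$ followed by $Q(\beta,k)$. This extension adds $\beta-\rho+\varepsilon$ to $a^-$. The terms belonging to $S$ now add up to
$$\big(\beta+\varepsilon\big)+[\rho]_y-\big(\beta-\rho+\varepsilon\big)=[\rho]_x+[\rho]_y=\lambda_S,$$
and so
\begin{equation}
\label{eq:minus}
a^-(F)\geq\sum_vc_v^-+\sum_S\lambda_S .
\end{equation}

The right sides of \eqref{eq:plus} and \eqref{eq:minus} do not depend on $F$. If there are $N$ pieces, then there are $N-1$ gluing spheres and $\sum_v|X_v|=2(N-1)$. Consequently
\begin{align*}
a^+(L)+a^-(L)&\geq\sum_v\big(2g_T(D_v)-2+2|X_v|\big)-2(N-1)\\
&=2\sum_vg_T(D_v)-2. \qedhere
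\end{align*}
\end{proof}

The matching upper bound is a construction with diagrams.

\begin{proposition}
\label{prop:upper}
A wide sum of templates $(D_v,X_v)$ has a connected diagram $D$ with $g_T(D)\leq\sum_vg_T(D_v)$. Moreover, if changing some set of unmarked crossings makes every $D_v$ alternating, then changing the same crossings makes $D$ alternating.
\end{proposition}
\begin{proof}
Replace a marked crossing $x$ by a horizontal or vertical twist of two crossings of the same type, and mark one of the two. This adds one crossing and one state circle, so it preserves $g_T$ by \eqref{eq:genus}. It also takes alternating diagrams to alternating diagrams. The piece changes by a collar, and $U_x$ is replaced by one of the two arcs into which the slope of $x$ divides it. Repeating the move reaches every subarc of $U_x$ bounded by Farey neighbors. We may therefore assume that, whenever $x$ is glued to $y$, the arcs $U_x$ and $U_y$ are the two sides of the same pair of slopes.

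The arcs of these two slopes form the equator of each crossing ball. Thus the gluing map is isotopic to one that takes equator to equator. After turning one diagram over if necessary, which does not alter its states, the gluing is the planar operation of inserting one diagram in place of a crossing of the other.

Since $x$ and $y$ orient the circle of slopes oppositely, $U_x$ and $U_y$ have the same terminal endpoint. By \eqref{eq:ends}, the gluing matches the $A$-resolution of $x$ with the $A$-resolution of $y$, and likewise for the $B$-resolutions. Each extreme state of the glued diagram is then obtained from the union of the two corresponding states by two band moves. So the gluing lowers each of $s_A$ and $s_B$ by at most two, while it removes two crossings and one split component. By \eqref{eq:genus}, it does not increase the total Turaev genus.

Finally, suppose that both diagrams are alternating. Color black the faces bounded by their all-$A$ circles. The gluing matches black faces with black faces, so the glued diagram is alternating. Both statements follow by performing the gluings one at a time.
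\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:additive}]
Propositions \ref{prop:ito} and \ref{prop:lower} show that $g_{\alt}(L)$ and $g_T(L)$ are at least $\delta(L)$, which is at least $\sum_vg_T(D_v)$. Proposition \ref{prop:upper} shows that both are at most $\sum_vg_T(D_v)$.
\end{proof}

\section{Turaev genus computations}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:templates}]
If $D$ is alternating, then each $L(\beta)$ has a connected alternating diagram, and hence has nonzero determinant. Thus templates of both types are tight by Proposition \ref{prop:greene}, and Theorem \ref{thm:additive} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arb}]
Let $M(r_1,\dots,r_d)$ be the Montesinos link determined by one of the pieces. We describe the piece by a template.

Suppose first that $\sum\lceil r_i\rceil>0$, and put $e=\sum\lfloor r_i\rfloor$. Flypes collect the integer parts of the slopes into one twist region. So the piece is a cyclic sum of the integer tangle $e$ and $d$ further positions, in which the original slope $r_i$ becomes $r_i-\lfloor r_i\rfloor\in(0,1)$. In each position occupied by a rational tangle, draw its positive alternating diagram. In each position occupied by a boundary sphere, draw the tangle $1/2$ and mark one of its two crossings. In the original coordinates, that marked crossing has
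\begin{equation}
\label{eq:unit}
U_x=(\lfloor r_i\rfloor,\lceil r_i\rceil).
\end{equation}
If $e\geq0$, then the diagram is alternating. If $\sum\lceil r_i\rceil\leq0$, the mirror construction gives an alternating template that also satisfies \eqref{eq:unit}.

In the remaining case, \eqref{eq:bad} holds. The diagram then consists of two alternating tangles, the twist region $e$ and its complement, joined by four non-alternating edges. It has Turaev genus one \cite{AL}. By \eqref{eq:unit}, every $L(\beta)$ is a Montesinos link satisfying \eqref{eq:bad}. Hence the template is tight by Proposition \ref{prop:montesinos}. The alternating templates are tight by Proposition \ref{prop:greene}.

Next we check that $L$ is a wide sum of these templates. The double branched cover of a piece is Seifert fibered over a planar surface, and its numbers of boundary components and singular fibers add up to $d\geq3$. Its boundary is therefore incompressible, and so are the Conway spheres.

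Let $x$ be glued to $y$, and use the coordinates of the piece containing $x$. The fiber of that piece is $\infty$, and the other fiber is some $r\notin\mathbb{Z}$. By \eqref{eq:unit}, the arc $U_y$ contains $\infty$ and is bounded by two Farey neighbors of $r$. Edges of the Farey graph do not cross, so every neighbor of $r$ lies in $[\lfloor r\rfloor,\lceil r\rceil]$. None is an integer, because the gluing is wide. Thus the complement of $U_y$ lies in $U_x$. Theorem \ref{thm:additive} now gives $g_{\alt}(L)=g_T(L)=n$.

It remains to show that $\dalt(L)\leq n$. By Proposition \ref{prop:upper}, $L$ has a diagram that becomes alternating when all crossings in $n$ disjoint twist regions are changed. We use a move due to Jong (see the appendix to \cite{AK}, and also \cite{AL}). Given an alternating two-tangle, take an edge that leaves it from an undercrossing, and pull this edge over the tangle so that it passes above the other three edges. Changing the middle one of the three new crossings gives an alternating tangle whose ends have the over-under pattern opposite to the original one. Applying this move to each of the $n$ twist regions gives a diagram of $L$ that becomes alternating after $n$ crossing changes. Hence $n=g_T(L)\leq\dalt(L)\leq n$.
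\end{proof}

We close with an example showing that the hypothesis on the gluings is needed.

\begin{example}
\label{ex:sharp}
Let $T$ be the sum of two rational tangles of slope $1/3$. Let $T'$ be obtained from $T$ by adding $q\geq2$ vertical half twists of the opposite sign, and let $L$ be the numerator closure of $T+T'$. Then $L$ has two Montesinos pieces. Each sees the fiber of the other at slope $-1/q$, which is at distance two from $\infty$. Both pieces determine the non-alternating link $M(1/3,1/3,-1/q)$. However, the diagram of $L$ becomes alternating when the single region of $q$ half twists is changed, so $g_T(L)\leq1$.
\end{example}

\begin{thebibliography}{KPSR}

\bibitem[Abe]{Abe} T. Abe, \emph{The Turaev genus of an adequate knot}, Topology Appl. \textbf{156} (2009), 2704--2712.

\bibitem[AK]{AK} T. Abe and K. Kishimoto, \emph{The dealternating number and the alternation number of a closed 3-braid}, J. Knot Theory Ramifications \textbf{19} (2010), 1157--1181.

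\bibitem[AL]{AL} C. Armond and A. Lowrance, \emph{Turaev genus and alternating decompositions}, arXiv:1507.02771.

\bibitem[BS]{BS} F. Bonahon and L. Siebenmann, \emph{New geometric splittings of classical knots and the classification and symmetries of arborescent knots}, manuscript.

\bibitem[CKS]{CKS} A. Champanerkar, I. Kofman, and N. Stoltzfus, \emph{Graphs on surfaces and Khovanov homology}, Algebr. Geom. Topol. \textbf{7} (2007), 1531--1540.

\bibitem[CO]{CO} A. Champanerkar and P. Ording, \emph{A note on quasi-alternating Montesinos links}, arXiv:1205.5261.

\bibitem[DL]{DL} O. Dasbach and A. Lowrance, \emph{Turaev genus, knot signature, and the knot homology concordance invariants}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2631--2645.

\bibitem[GL]{GL} C. McA. Gordon and R. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem[Gre]{Gre} J. Greene, \emph{Alternating links and definite surfaces}, Duke Math. J. \textbf{166} (2017), 2133--2151.

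\bibitem[HO]{HO} A. Hatcher and U. Oertel, \emph{Boundary slopes for Montesinos knots}, Topology \textbf{28} (1989), 453--480.

\bibitem[HT]{HT} A. Hatcher and W. Thurston, \emph{Incompressible surfaces in 2-bridge knot complements}, Invent. Math. \textbf{79} (1985), 225--246.

\bibitem[How]{How} J. Howie, \emph{A characterisation of alternating knot exteriors}, Geom. Topol. \textbf{21} (2017), 2353--2371.

\bibitem[Ito]{Ito} T. Ito, \emph{A characterization of almost alternating knots}, arXiv:1606.00558.

\bibitem[JKK]{JKK} H. Jung, S. Kang, and S. Kim, \emph{Concordance invariants and the Turaev genus}, arXiv:2010.00031.

\bibitem[Kim]{Kim} S. Kim, \emph{Link diagrams with low Turaev genus}, arXiv:1507.02918.

\bibitem[KPSR]{KPSR} J. Knihs, J. Patel, J. Sabloff, and T. Rugg, \emph{A refinement of the spanning surface defect in 3 and 4 dimensions}, arXiv:2602.13186.

\bibitem[LT]{LT} W. B. R. Lickorish and M. Thistlethwaite, \emph{Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. \textbf{63} (1988), 527--539.

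\bibitem[Low1]{Low1} A. Lowrance, \emph{On knot Floer width and Turaev genus}, Algebr. Geom. Topol. \textbf{8} (2008), 1141--1162.

\bibitem[Low2]{Low2} A. Lowrance, \emph{Alternating distances of knots and links}, arXiv:1406.7039.

\bibitem[Tur]{Tur} V. Turaev, \emph{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. (2) \textbf{33} (1987), 203--225.

\end{thebibliography}

\end{document}
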